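\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Immeasurable sets beyond the Liouville numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $2<\tau\leq\infty$ the set of reals with
irrationality exponent $\tau$ is null or non-$\sigma$-finite for every
translation invariant Borel measure. The case $\tau=\infty$ is the theorem
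of Elekes and Keleti on Liouville numbers. The same holds for every Lebesgue
null class defined by a Borel condition on Mahler's exponents, for instance
the $T$-numbers, and for every non-uniform Besicovitch--Eggleston class. We
also determine exactly which sets of Liouville type have this property. In
particular, for non-increasing $\psi$ the set of $\psi$-approximable numbers
never has it.
\end{abstract}

\section*{Introduction}

Most sets studied in metric number theory are Lebesgue null, and one would
like to find a finer invariant measure that fits each of them exactly.
Following Elekes and Keleti \cite{EK}, we call a nonempty Borel set
$B\subset\RR^k$ \emph{measured} if it has positive and $\sigma$-finite
measure for some translation invariant Borel measure, and
\emph{immeasurable} otherwise. Answering a question of Mauldin, they proved
that the set $L$ of Liouville numbers is immeasurable. More generally, so is
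every nonempty Lebesgue null $G_\delta$ set with a dense set of periods
\cite[Theorem 1.2]{EK}.

Liouville numbers lie at one end of a scale. The \emph{irrationality
exponent} of $x\notin\QQ$ is the supremum of those $\tau$ for which
$|x-p/q|<q^{-\tau}$ has infinitely many rational solutions. Let $E_\tau$ be
the set of irrationals with exponent exactly $\tau$. Then $E_2$ has full
measure and $E_\infty=L$. For $2<\tau<\infty$ the set $E_\tau$ is meager and
is not closed under addition, so neither the theorem above nor the results of
\cite{EK} on groups apply to it. The same goes for the level sets of Mahler's
exponents $w_n$ at finite values. Here $w_n(x)$ is the supremum of those $w$
for which $0<|P(x)|<H(P)^{-w}$ holds for infinitely many integer polynomials
$P$ of degree at most $n$, and $H(P)$ is the largest absolute value of a
coefficient.

The closest earlier result we know for these sets is the zero--infinity law
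of Bugeaud, Dodson and Kristensen \cite{BDK}, which extends work of Jarn\'\i k
and Olsen. It says that an invariant measure gives measure $0$ or $\infty$ to
the part of such a null set in an interval. This does not exclude
$\sigma$-finiteness: the rational translates of the middle-thirds Cantor set
have a union that obeys the law and is measured. M\'ath\'e \cite{Ma} answered
several questions of \cite{EK} in another direction, concerning unions of
measured sets and the comparison with Hausdorff measures.

Our main result, Theorem \ref{mahler}, shows that every $E_\tau$ with
$\tau>2$ is immeasurable, as is every other Lebesgue null class defined by the
exponents $w_n$. It follows from Theorem \ref{lattice} on general exponents
of lattices, whose growth condition is sharp. The proof rests on Theorem
\ref{crit}, which extends the general theorem of \cite{EK} from $G_\delta$
sets to sets that are Polish in a suitable finer topology. In Section 2 the
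same tool settles all Besicovitch--Eggleston classes, of which only $BE(1,0)$
is treated in \cite{EK}. One might then expect every classical null set of
Diophantine approximation to be immeasurable. Section 3 shows that this is
false, by proving a converse of the Elekes--Keleti theorem for sets of
Liouville type.

As in \cite{EK}, the domain of a Borel measure may be any $\sigma$-algebra
containing the Borel sets. A \emph{period} of $B$ is a vector $t$ with
$B+t\subset B$. We write $\nu_t(A)=\nu(A-t)$, and $\delta(\Lambda)$ is the
length of a shortest nonzero vector of the lattice $\Lambda$. We refer to
\cite{Ke} for descriptive set theory and to \cite{Bu} for the classical facts
of Diophantine approximation.

\section{Irrationality exponents and Mahler's classes}

We begin with the main result.

\begin{theorem}\label{mahler}
Let $A\subset[0,\infty]^\NN$ be a Borel set with $(1,2,3,\ldots)\notin A$.
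Then the set of transcendental $x\in\RR$ with
$(w_1(x),w_2(x),\ldots)\in A$ is empty or immeasurable. In particular,
$E_\tau$ is immeasurable for every $2<\tau\leq\infty$.
\end{theorem}

By Sprind\v zuk's theorem, $w_n(x)=n$ for almost every $x$ and all $n$. So
the hypothesis on $A$ says exactly that the set is Lebesgue null, and it is
necessary. For the last assertion, note that $E_\tau$ is nonempty, consists
of transcendental numbers by Roth's theorem, and is given by $w_1=\tau-1$.
Other examples are the $T$-numbers, the $U$-numbers, and the $U$-numbers of
any fixed degree.

We shall deduce Theorem \ref{mahler} from a statement about lattices.

\begin{definition}\label{def}
Let $u:\RR^k\to\GL_d(\RR)$ satisfy $u(x+y)=u(x)u(y)$, and suppose that its
entries are polynomials with integer coefficients. Let $g_n\in\GL_d(\RR)$ be
arbitrary, and let $r_n>0$ satisfy $r_n/\log n\to\infty$. Put
\[
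h_n(x)=-\frac{\log\delta(g_nu(x)\ZZ^d)}{r_n},\qquad
\om(x)=\limsup_{n\to\infty}h_n(x).
\]
We call such a function $\om$ a \emph{lattice exponent} on $\RR^k$.
\end{definition}

\begin{theorem}\label{lattice}
Let $\om_1,\om_2,\ldots$ be lattice exponents on $\RR^k$, let
$A\subset[-\infty,\infty]^\NN$ be Borel, and let $G$ be a $G_\delta$ set with
$G+\QQ^k=G$. Then
\[
B=\{x\in G:(\om_1(x),\om_2(x),\ldots)\in A\}
\]
is empty, of full Lebesgue measure, or immeasurable.
\end{theorem}

The proof has two ingredients. The first says that a set is immeasurable if
random periods move each of its points only slightly, and yet move it out of
any given compact set. Its proof develops the scheme of \cite{EK}, in which
an application of Fubini's theorem is followed by a limit of periods.

\begin{theorem}\label{crit}
Let $B\subset\RR^k$ be a nonempty Borel set, and let $\iT$ be a Polish
topology on $B$ containing the Euclidean one. For $j,m\geq1$ let $\PP_{j,m}$
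be the uniform distribution on a nonempty finite set $D_{j,m}$ of periods of
$B$. Suppose that for every $x\in B$
\begin{enumerate}[(i)]
\item $\lim_{j\to\infty}\limsup_{m\to\infty}\PP_{j,m}\{t:x+t\notin U\}=0$
for every $\iT$-open $U\ni x$,
\item $\lim_{m\to\infty}\PP_{j,m}\{t:x+t\in K\}=0$ for every $j$ and every
$\iT$-compact $K$.
\end{enumerate}
Then for every Borel probability measure $\nu$ on $B$ there is a $t$ with
$\nu_t(B)=1$ and $\nu_t\perp\nu$. Moreover, $B$ is immeasurable.
\end{theorem}

Let $\PP_j$ denote normalized Lebesgue measure on $[0,2^{-j})^k$. Call
$(D_{j,m})$ a \emph{grid} if $D_{j,m}$ consists of one point from each dyadic
subcube of $[0,2^{-j})^k$ of side $2^{-j-m}$. In this case
$\PP_{j,m}\to\PP_j$ weakly. If $B$ is Lebesgue null, (ii) is then automatic,
because $K-x$ is a closed null set. If in addition $B$ is $G_\delta$, we can
take $\iT$ to be the Euclidean topology, and (i) is trivial. Thus Theorem
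\ref{crit} contains \cite[Theorem 1.2]{EK}.

The second ingredient is a quantitative nondivergence estimate. Part (i) is a
case of Kleinbock's refinement \cite{Kl} of the theorem of Kleinbock and
Margulis \cite{KM}. Part (ii) is a $2$-adic analogue of the kind proved by
Kleinbock and Tomanov \cite{KT}. We include a proof, by their method, of the
exact form we need.

\begin{lemma}\label{nondiv}
For $u$ as in Definition \ref{def} there are $C,\alpha>0$ with the following
property. For $g\in\GL_d(\RR)$ and $\e>0$ let
$E=\{t:\delta(gu(t)\ZZ^d)\leq\e\,\delta(g\ZZ^d)\}$. Then
\begin{enumerate}[(i)]
\item $\PP_j(E)\leq C\e^\alpha$ for every $j$,
\item for every $m$, the proportion of the points of
$2^{-m}\ZZ^k\cap[0,1)^k$ that lie in $E$ is at most $C\e^\alpha$.
\end{enumerate}
\end{lemma}

We first derive Theorems \ref{mahler} and \ref{lattice}, and then prove the
two ingredients.

\begin{proof}[Proof of Theorem \ref{mahler}]
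We use the standard correspondence between approximation and lattices (see
\cite{KM}). Identify $\RR^{n+1}$ with the polynomials of degree at most $n$,
and let $(u(x)P)(X)=P(X+x)$. For a rational $v>0$ and $s\in\NN$, let $g_s$
multiply the constant coefficient by $e^{vs}$ and the other coefficients by
$e^{-s}$, and let $r_s=s$. Call the resulting lattice exponent $\om_{n,v}$.

Up to factors depending only on $x$ and $n$, the length of $g_su(x)P$ is
$\max\{e^{vs}|P(x)|,\,e^{-s}H(P)\}$. Hence $\om_{n,v}(x)>0$ iff there is an
$\eta>0$ such that
\[
|P(x)|\leq e^{-(v+\eta)s},\qquad H(P)\leq e^{(1-\eta)s}
\]
has a nonzero integer solution $P$ for infinitely many $s$. For
transcendental $x$ this means $w_n(x)>v$. So on the set $G$ of transcendental
numbers, $w_n=\sup\{v:\om_{n,v}>0\}$ is a Borel function of countably many
lattice exponents. Theorem \ref{lattice} applies, and Sprind\v zuk's theorem
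excludes full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $t\in\QQ^k$, and let $b$ be a common denominator of the entries of $u(t)$
and $u(-t)$. Then $bu(t)\ZZ^d\subset\ZZ^d$ and $b\ZZ^d\subset u(t)\ZZ^d$, so
$|h_n(x+t)-h_n(x)|\leq(\log b)/r_n$. Hence lattice exponents are invariant
under $\QQ^k$, and so is $B$. Therefore $B$ is Lebesgue null or of full
measure. Assume that it is null and nonempty.

Let $h_{i,n}$ be the continuous functions defining $\om_i$. The functions
$f_{i,N}=\sup_{n\geq N}h_{i,n}$ are lower semicontinuous, and
$\om_i=\inf_Nf_{i,N}$. Give $A$ a Polish topology finer than the inherited
one \cite[13.1]{Ke}. The map
$x\mapsto(x,(f_{i,N}(x))_{i,N},(\om_i(x))_i)$ identifies $B$ with the set of
points
\[
(x,y,a)\in G\times[-\infty,\infty]^{\NN\times\NN}\times A
\]
satisfying $y_{i,N}=f_{i,N}(x)$ and $a_i=\inf_Ny_{i,N}$ for all $i,N$. Graphs
of semicontinuous functions are $G_\delta$, so this set is $G_\delta$. Thus
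it defines a Polish topology $\iT$ on $B$.

We apply Theorem \ref{crit} to the grid
$D_{j,m}=2^{-j-m}\ZZ^k\cap[0,2^{-j})^k$. Only (i) has to be checked. Rational
translations do not change the coordinate $a$, and each $f_{i,N}$ is lower
semicontinuous. So it suffices to show, for a single $f=\sup_{n\geq N}h_n$,
a point $x$ with $f(x)<\infty$, and $\eta>0$, that
\begin{equation}\label{usc}
\lim_{j\to\infty}\limsup_{m\to\infty}\PP_{j,m}\{t:f(x+t)>f(x)+\eta\}=0.
\end{equation}
The set in \eqref{usc} is covered by the closed sets
$F_n=\{t:h_n(x+t)\geq h_n(x)+\eta\}$. Lemma \ref{nondiv} with $g=g_nu(x)$
gives
\[
\PP_j(F_n)\leq Ce^{-\alpha\eta r_n},\qquad
\PP_{j,m}(F_n)\leq2^{jk}Ce^{-\alpha\eta r_n}.
\]
These bounds are summable in $n$, since $r_n/\log n\to\infty$. The second
bound, Fatou's lemma and weak convergence give
\[
\limsup_{m\to\infty}\sum_n\PP_{j,m}(F_n)\leq\sum_n\PP_j(F_n).
\]
As $0\notin F_n$, each term on the right vanishes for large $j$. By the first
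bound and dominated convergence, the sum tends to $0$. This proves
\eqref{usc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The two topologies on $B$ have the same Borel sets \cite[15.2]{Ke}. Fix a
complete metric $\rho\leq1$ for $\iT$. We may assume that
$\rho(x,y)\geq\min\{1,|x-y|\}$. Choose $\iT$-compact sets
$K_1\subset K_2\subset\cdots$ with $\nu(K_i)\to1$. They are compact in
$\RR^k$, so $t\mapsto\nu_t(K_i)$ is upper semicontinuous, and the sets
$O_i=\{t:\nu_t(K_i)<1/i\}$ are open.

Starting from $t_0=0$ and $\e_1=1/2$, we construct periods $t_i$ and numbers
$0<\e_{i+1}\leq\e_i/2$ such that
\begin{equation}\label{step}
\int\rho(x+t_{i-1},x+t_i)\,d\nu(x)<\e_i,\qquad
\{t:|t-t_i|\leq2\e_{i+1}\}\subset O_i.
\end{equation}
Suppose that $t_{i-1}$ and $\e_i$ are given, and write $\EE_{j,m}$ for the
average over $s\in D_{j,m}$. Apply (i) at the points $x+t_{i-1}\in B$. By
Fatou's lemma and dominated convergence,
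\[
\lim_{j\to\infty}\limsup_{m\to\infty}
\EE_{j,m}\int\rho(x+t_{i-1},x+t_{i-1}+s)\,d\nu(x)=0.
\]
By (ii), for each $j$ we have, as $m\to\infty$,
\[
\EE_{j,m}\,\nu_{t_{i-1}+s}(K_i)
=\int\PP_{j,m}\{s:x+t_{i-1}+s\in K_i\}\,d\nu(x)\to0.
\]
Take $j$ large and then $m$ large. Markov's inequality gives an
$s\in D_{j,m}$ such that $t_i=t_{i-1}+s$ lies in $O_i$ and satisfies the first
part of \eqref{step}. Then choose $\e_{i+1}$ small enough for the second part.

By \eqref{step} we have $|t_i-t_{i-1}|<\e_i$, so $t_i$ converges to some
$t\in\bigcap_iO_i$. Since the $K_i$ increase, $\nu_t(\bigcup_iK_i)=0$, and so
$\nu_t\perp\nu$. Also $\sum_i\rho(x+t_{i-1},x+t_i)<\infty$ for $\nu$-a.e.\
$x$. For such $x$ the sequence $x+t_i$ has a $\iT$-limit in $B$, which must
be $x+t$. Hence $\nu_t(B)=1$.

Finally, suppose that $B$ has positive and $\sigma$-finite measure for a
translation invariant $\mu$. There is a probability measure on $B$ with the
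same null sets as $\mu|_B$. Let $\nu$ be its restriction to the Borel sets,
and take $t$ as above. Then some Borel set $N\subset B$ has $\nu(N)=0$ and
$\nu(N-t)=1$. This gives $\mu(N)=0<\mu(N-t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondiv}]
We treat both parts together, using a probability space $\Omega$ divided into
\emph{cells}. In case (i), $\Omega=[0,1)^k$ with Lebesgue measure, the cells
are the dyadic cubes, and $t(a)=2^{-j}a$ for $a\in\Omega$. In case (ii),
$\Omega=\ZZ_2^k$ with Haar measure, where $\ZZ_2$ denotes the $2$-adic
integers. The cells are the cosets of the groups $2^i\ZZ_2^k$, and
$t(a)=2^{-m}a'$, where $a'\in\{0,\ldots,2^m-1\}^k$ and $a'\equiv a\pmod{2^m}$.
In both cases each cell has $2^k$ children of equal measure.

Put $\Lambda_a=gu(t(a))\ZZ^d$. To a nonzero rational subspace
$V\subset\RR^d$ we assign the subgroup
\[
gu(t(a))(V\cap\ZZ^d)\ \text{ in case (i)},\qquad
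g(V\cap u(t(a))\ZZ^d)\ \text{ in case (ii)}.
\]
This is an inclusion preserving bijection onto the nonzero primitive
subgroups of $\Lambda_a$. Let $\varphi_V(a)$ be the covolume of this subgroup
in its span. If $v$ is the exterior product of a basis of $V\cap\ZZ^d$, then
in the two cases respectively
\[
\varphi_V(a)=|gu(2^{-j}a)v|,\qquad
\varphi_V(a)=|gv|\cdot|u(-2^{-m}a)v|_2,
\]
where $|\cdot|_2$ is the largest $2$-adic absolute value of a coordinate. To
check the second formula, write $t=t(a)$. As $u(-t)\in\GL_d(\ZZ[1/2])$, the
vector $|u(-t)v|_2\,u(-t)v$ is a primitive integer vector. So it is the
exterior product of a basis of $u(-t)V\cap\ZZ^d$, and we apply $gu(t)$ to it.
We may replace $t$ by $2^{-m}a$ because $u(\ZZ_2^k)\subset\GL_d(\ZZ_2)$.

Thus $\varphi_V$ is a constant times the norm of a real or $2$-adic polynomial
map of bounded degree. Write $\|\varphi_V\|_Q$ for its supremum on a cell
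$Q$. There are $C_1\geq1$ and $C_2,\alpha>0$, depending only on $u$, such
that
\begin{enumerate}[(a)]
\item $\|\varphi_V\|_Q\leq C_1\|\varphi_V\|_{Q'}$ for every child $Q'$ of $Q$,
\item the set where $\varphi_V<\e\|\varphi_V\|_Q$ has relative measure at most
$C_2\e^\alpha$ in $Q$.
\end{enumerate}
Indeed, an affine change of variable takes $Q$ to $\Omega$, and (a) is then
the equivalence of norms on a finite dimensional space. For the same reason,
the polynomial maps in question with supremum $1$ on $\Omega$ are uniformly
Lipschitz. So there is an $N$ such that every cell $Q$ has a descendant, $N$
generations down, on which $\varphi_V\geq\|\varphi_V\|_Q/2$. Iterating this
$i$ times and using (a), we get
$\varphi_V\geq\frac12C_1^{-iN}\|\varphi_V\|_Q$ outside a set of relative
measure $(1-2^{-kN})^i$. This gives (b).

\medskip\noindent\emph{Claim.} Let $\iV$ be a family of nonzero rational
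subspaces whose chains have at most $\ell$ members, and let $0<\e<1$. Let $Q$
be a cell with $\|\varphi_V\|_Q\geq1$ for all $V\in\iV$. Then for every
$a\in Q$ outside a set of relative measure at most $\ell C_2\e^\alpha$ there
is a chain $\Sigma\subset\iV$ such that $\e\leq\varphi_V(a)\leq C_1$ for
$V\in\Sigma$, and $\varphi_W(a)\geq1$ for every $W\in\iV\setminus\Sigma$
comparable with all members of $\Sigma$.

\medskip
We use induction on $\ell$, the case $\ell=0$ being trivial. Consider the
maximal cells $R\subset Q$ which have a child $R'$ with
$\|\varphi_V\|_{R'}<1$ for some $V=V_R\in\iV$. They are disjoint. If $a$ lies
in none of them, then by continuity $\varphi_V(a)\geq1$ for all $V\in\iV$,
and $\Sigma=\emptyset$ works. For each such $R$, maximality and the
assumption on $Q$ give $\|\varphi_W\|_R\geq1$ for all $W\in\iV$, while (a)
gives $\|\varphi_{V_R}\|_R\leq C_1$. Apply the induction hypothesis to $R$
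and the members of $\iV\setminus\{V_R\}$ comparable with $V_R$. Discard also
the points of $R$ where $\varphi_{V_R}<\e$, whose measure is bounded by (b).
At the remaining points, add $V_R$ to the chain. This proves the Claim.

Multiply $g$ by a scalar so that $\delta(g\ZZ^d)=\sqrt d$. By Minkowski's
theorem $\varphi_V(0)\geq1$ for all $V$. So the Claim applies to $Q=\Omega$
and all nonzero rational subspaces, with $\ell=d$. Let $a$ be a
non-exceptional point, identify subspaces with primitive subgroups of
$\Lambda_a$, and let $0\neq z\in\Lambda_a$. Let $V$ be the largest member of
$\Sigma\cup\{\{0\}\}$ not containing $z$, and let $W$ be the smallest
primitive subgroup containing $V$ and $z$. Then $W$ is comparable with all
members of $\Sigma$. With $\varphi_{\{0\}}=1$ we obtain
\[
\e\leq\varphi_W(a)\leq\varphi_V(a)|z|\leq C_1|z|.
\]
Hence $\delta(\Lambda_a)\geq\e/C_1$ outside a set of measure at most
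$dC_2\e^\alpha$. The lemma follows by rescaling $\e$.
\end{proof}

\begin{remark}
Theorem \ref{lattice} also covers systems of linear forms. For a real matrix
$x$ take $u(x)(p,q)=(p+xq,q)$ and $g_s(p,q)=(e^{vs}p,e^{-s}q)$, and let $G$
be the set of $x$ for which $xq$ is not a rational vector for any integer
vector $q\neq0$. The proof of Theorem \ref{mahler} shows that the matrices in
$G$ with a given Diophantine exponent form a set which is empty, of full
measure, or immeasurable.

The proof of Theorem \ref{crit} uses only that the $\mu$-null sets are
translation invariant. So Theorems \ref{mahler} and \ref{lattice} hold for
such measures too.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{lattice} fails if $r_n=\log n$ is allowed. Let
$u(x)(p,q)=(p+xq,q)$, $a_l=\mathrm{diag}(l^2,1)$, and
\[
Y_l=\{y\in l^{-2}\ZZ\cap[0,1):\delta(a_lu(y)\ZZ^2)\geq l/4\}.
\]
List the matrices $a_lu(-y)$, $y\in Y_l$, as $g_2,g_3,\ldots$ in order of
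increasing $l$, so that $n\leq2l^3$.

Let $x$ be irrational and let $l$ be the denominator of one of its
convergents. Then $|qx+p|\geq1/(2l)$ for $0<|q|<l$, so
$\delta(a_lu(x)\ZZ^2)\geq l/2$. Choose $y\in l^{-2}\ZZ$ with
$0\leq\{x\}-y<l^{-2}$. Since $a_lu(z)=u(l^2z)a_l$, we have $y\in Y_l$, and
$a_lu(x-y)\ZZ^2$ contains a nonzero vector of length less than $2$. Hence the
list is infinite and $\om(x)\geq0$.

If $x$ is rational with denominator $b$, then
$\delta(a_lu(x-y)\ZZ^2)\geq l/(4b)$ for all $y\in Y_l$, so $\om(x)\leq-1/3$.
Thus $\{\om<0\}=\QQ$, which is measured by counting measure.
\end{remark}

\section{Besicovitch--Eggleston classes}

Fix a base $b\geq2$. Let $a_n(x)\in\RR^b$ be the vector of frequencies of the
digits $0,\ldots,b-1$ among the first $n$ digits of the fractional part of
$x$, using the terminating expansion when there are two. For a probability
vector $\alpha=(\alpha_0,\ldots,\alpha_{b-1})$ put
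$BE(\alpha)=\{x:a_n(x)\to\alpha\}$. The uniform vector gives a set of full
measure. The next theorem extends \cite[Theorem 2.7]{EK} from $\alpha=(1,0)$
to all the other vectors.

\begin{theorem}
$BE(\alpha)$ is immeasurable for every $\alpha\neq(1/b,\ldots,1/b)$.
\end{theorem}

\begin{proof}
Changing a countable set does not affect immeasurability
\cite[Lemma 2.2]{EK}, so we consider the nonempty set
$B=BE(\alpha)\setminus\QQ$. The reflection $x\mapsto-x$ reverses $\alpha$, so
we may assume that $\alpha_{b-1}<1$. The map
$x\mapsto(x,(a_n(x)-\alpha)_n)$ identifies $B$ with a closed subset of
$(\RR\setminus\QQ)\times c_0(\RR^b)$. This defines a Polish topology $\iT$ on
$B$. We apply Theorem \ref{crit} with the sets of periods
\[
D_{j,m}=\{ib^{-m-l}:0\leq i<b^l\},\qquad l=\lfloor m/j\rfloor.
\]

Fix $x\in B$ and $j$, and let $m\to\infty$. Adding $t\in D_{j,m}$ to $x$ does
not change the digits after place $m+l$. Among the first $m$ digits it can
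change only the final run of digits $b-1$ and the digit before that run.
Since $\alpha_{b-1}<1$, the run has length $o(m)$. So in the maximum norm
$\sup_n|a_n(x+t)-a_n(x)|\leq1/j+o(1)$, uniformly in $t$. This gives (i).

On a $\iT$-compact set $K$ the convergence $a_n\to\alpha$ is uniform.
Therefore the digit frequencies in places $m+1,\ldots,m+l$ tend to $\alpha$
uniformly on $K$. For a random $t\in D_{j,m}$, the digits of $x+t$ in these
places are independent and uniformly distributed. So (ii) follows from the
weak law of large numbers.
\end{proof}

\section{Sets of Liouville type}

For a non-increasing $\psi:\NN\to(0,\infty)$, let $W(\psi)$ be the set of
irrational $x$ such that $|qx-p|<\psi(q)$ for infinitely many
$(p,q)\in\ZZ\times\NN$. A set is \emph{of Liouville type} if it equals
$\bigcap_nW(\psi_n)$ for some non-increasing functions
$\psi_1\geq\psi_2\geq\cdots$. Such a set is a dense $G_\delta$, and
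$\psi_n(q)=q^{-n}$ gives $L$. For these sets the periodicity used in
\cite{EK} turns out to be necessary as well as sufficient.

\begin{theorem}\label{type}
Let $B=\bigcap_nW(\psi_n)$ be a Lebesgue null set of Liouville type, and put
$\Psi_n(q)=\psi_n(q)/q$. The following are equivalent.
\begin{enumerate}[(i)]
\item $B$ is immeasurable.
\item $B+\QQ=B$.
\item For all $n,b\in\NN$ there is an $m$ with $\Psi_m(q)\leq\Psi_n(bq)$ for
all large $q$.
\end{enumerate}
If they fail, then $0<\mu(B\cap[0,1])<\infty$ for some translation invariant
Borel measure $\mu$.
\end{theorem}

Condition (iii) fails for a constant sequence. So \emph{$W(\psi)$ is measured
for every non-increasing $\psi$}, by Lebesgue measure if it is not null. In
particular, for $2<\tau<\infty$ the measured set $W(q^{1-\tau})$ lies between
$\bigcup_{\sigma>\tau}E_\sigma$ and $\bigcup_{\sigma\geq\tau}E_\sigma$, both
of which are immeasurable by Theorem \ref{mahler}.

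The theorem reduces to the following lemma.

\begin{lemma}\label{rigid}
Suppose that $B$ is as in Theorem \ref{type} and (iii) fails. Then there are a
Borel probability measure $\nu$ on $B\cap[0,1]$ and a set $F\subset\QQ$ with
bounded denominators such that $\nu_t(B)=0$ for every $t\in\RR\setminus F$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{type}]
Since $p/q+a/b=(pb+aq)/(bq)$, (iii) implies (ii). By
\cite[Theorem 1.2]{EK}, (ii) implies (i). If (iii) fails, take $\nu$ and $F$
from the lemma and define $\mu(A)=\sum_{t\in\RR}\nu_t(A)$ for Borel sets $A$.
This is a translation invariant measure, and
\[
1\leq\mu(B\cap[0,1])\leq\mathrm{card}(F\cap[-1,1])<\infty.
\]
As $B+\ZZ=B$, the set $B$ is measured.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Let (iii) fail for $n$ and $b_0$. It then fails for all larger $n$ too. Since
$B$ is null, Khintchine's theorem allows us to assume that
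$\sum_q\psi_n(q)<\infty$. Put $\Phi=\Psi_n$. By monotonicity and Cauchy
condensation,
\begin{equation}\label{mono}
\Phi(q')\leq\frac q{q'}\Phi(q)\quad(q'\geq q),\qquad
T(M):=\sum_{i:\,2^{i+1}>M}4^i\Phi(2^i)\to0\quad(M\to\infty),
\end{equation}
and $q^2\Phi(q)\to0$. For each $j$ there are arbitrarily large $Q$ with
$\Psi_j(Q)>\Phi(b_0Q)$. Let $F$ be the set of rationals with denominator less
than $8b_0$. Implied constants below depend only on $\Phi$ and $b_0$.

\medskip\noindent\emph{Construction of $\nu$.} Put $d_0=2$. We choose
integers $10\leq M_1<Q_1<M_2<Q_2<\cdots$ in this order, and write
\[
d_j=\Phi(b_0Q_j),\qquad\eta_j=2\Phi(\lceil Q_j/2\rceil).
\]
Choose $M_j$ with $T(M_j)\leq2^{-j}d_{j-1}$. Then choose $Q_j>2^{j+2}$ with
$\Psi_j(Q_j)>d_j$, so large that $(Q_j/2,Q_j]$ contains a set $S_j$ of $2^j$
primes and
\begin{equation}\label{growth}
d_j\leq\frac{d_{j-1}}5,\qquad
M_j^2+\log(2^jQ_j)\leq2^{-j}Q_jd_{j-1},\qquad
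\eta_j<(2^{j+1}Q_j)^{-2}.
\end{equation}

Define random intervals $[0,1]=I_0\supset I_1\supset\cdots$ as follows. Given
$I_{j-1}$, choose $\ell\in S_j$ uniformly. Then choose $p$ uniformly among
the integers for which
\[
I_j=\left[\frac p\ell+\frac{d_j}2,\ \frac p\ell+d_j\right]\subset I_{j-1}.
\]
There are at least $\ell d_{j-1}/4$ such $p$, and they lie in $[0,\ell)$. Let
$\xi$ be the common point of the $I_j$, and let $\nu$ be its distribution. At
step $j$ we have $0<\xi-p/\ell\leq d_j<\min\{\Psi_j(\ell),\ell^{-2}\}$.
Hence $\xi$ is irrational and $\xi\in B$.

Let $\xi_j=p/\ell+y$ be a uniform random point of $I_j$, so that $y$ is
uniform in $[d_j/2,d_j]$ and independent of $I_{j-1},\ell,p$. Let $U_j$ be
the union of the intervals $(r/q-\Phi(q),r/q+\Phi(q))$ over the reduced
fractions $r/q$ with $q>M_j$. Let $U_j'$ be the union of those with
$M_j<q\leq M_{j+1}$.

Given $I_j$ and the prime $\ell'$ of step $j+1$, the point $\xi$ lies within
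$1/\ell'$ of $p'/\ell'$, where $p'$ is uniform in a block of
$\ell'|I_j|+O(1)$ consecutive integers. So the probabilities that $\xi$ and
$\xi_j$ lie in a given interval differ by $O(1/(Q_{j+1}d_j))$. The set
$(U_j'-t)\cap[0,1]$ is a union of $O(M_{j+1}^2)$ intervals. Thus
\eqref{growth} gives
\[
\nu_t(U_j')\leq\PP(\xi_j+t\in U_j)+O(2^{-j}).
\]
Every point of $B$ lies in infinitely many $U_j'$. By the Borel--Cantelli
lemma it remains to show that $\sum_j\PP(\xi_j+t\in U_j)<\infty$ for each
$t\notin F$.

Fix such a $t$ and a large $j$. Write $Q,M,d$ for $Q_j,M_j,d_j$, and put
$R=2^j$. If $\xi_j+t\in U_j$, then
\begin{equation}\label{hit}
\left|t+y+\frac p\ell-\frac rq\right|<\Phi(q)
\end{equation}
for some reduced $r/q$ with $q>M$. We distinguish three cases. We shall use
that distinct fractions with denominators at most $2^{i+1}$ are at least
$4^{-i-1}$ apart.

\medskip\noindent\emph{Case 1: $q>RQ$.} Given $\ell$ and $p$, the point
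$\xi_j+t$ is uniform in an interval of length $d/2$. Only $O(4^id+1)$ of the
intervals of $U_j$ with $2^i<q\leq2^{i+1}$ meet it, and each has length at
most $2\Phi(2^i)$. By \eqref{mono}, the probability of this case is
\[
O\Bigg(\sum_{i:\,2^{i+1}>RQ}\Big(4^i\Phi(2^i)+\frac{\Phi(2^i)}d\Big)\Bigg)
=O\Big(T(M)+\frac1R\Big)=O(2^{-j}).
\]

\medskip\noindent\emph{Case 2: $M<q\leq RQ$ and $\ell\nmid q$.} Condition on
$I_{j-1}$, $\ell$ and $y$. By \eqref{hit}, the fraction $(\ell r-pq)/q$ is
within $\ell\Phi(q)$ of $\ell(t+y)$. This fraction is reduced, so it
determines $q$ and $pq\bmod\ell$, and hence $p$. Therefore at most
$8\ell4^i\Phi(2^i)+1$ values of $p$ arise from the range $2^i<q\leq2^{i+1}$.
Summing over $i$ and dividing by $\ell d_{j-1}/4$, we bound the probability
of this case by
\[
O\left(\frac{T(M)}{d_{j-1}}+\frac{\log(RQ)}{Qd_{j-1}}\right)=O(2^{-j}).
\]

\medskip\noindent\emph{Case 3: $q=c\ell\leq RQ$ with $c\in\NN$.} Here $c<2R$.
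By \eqref{hit}, the fraction $(r-cp)/(c\ell)$ is within
$d+\Phi(\ell)\leq\eta_j$ of $t$. By \eqref{growth}, at most one rational with
denominator at most $RQ$ is this close to $t$. If there is none, the case
does not occur. Otherwise write it in lowest terms as $a_j/b_j$. It depends
only on $t$ and $j$, and Case 3 requires $b_j\mid c\ell$.

Suppose first that some $\ell'\in S_j$ divides $b_j$. As $c<2R<\ell'$, we
must have $\ell=\ell'$, and this has probability $2^{-j}$.

Suppose now that no element of $S_j$ divides $b_j$. Then $b_j\mid c$, so
$b_j<2^{j+1}$. Since $F$ is closed, $t\notin F$ and $\eta_j\to0$, we have
$b_j\geq8b_0$ for large $j$. Now \eqref{hit} and \eqref{mono} give
\[
\left|t+y-\frac{a_j}{b_j}\right|<\Phi(b_j\ell)\leq\frac{2b_0d_j}{b_j}
\leq\frac{d_j}4.
\]
This event has probability at most $8b_0/b_j$. It is possible only if
\begin{equation}\label{window}
\frac{d_j}4<\left|t-\frac{a_j}{b_j}\right|<\frac{5d_j}4.
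\end{equation}
Let $J$ be the set of $j$ for which $a_j/b_j$ exists, $b_j<2^{j+1}$, and
\eqref{window} holds. Let $j<j'$ be consecutive elements of $J$. Since
$d_{j'}\leq d_j/5$, the fractions $a_j/b_j$ and $a_{j'}/b_{j'}$ are distinct,
and their distance is less than $3d_j/2$. Hence
\[
\frac1{b_{j'}}\leq\frac32b_jd_j\leq3\cdot2^jd_j\leq6\,(2/5)^j.
\]
So $\sum_{j\in J}1/b_j<\infty$. The probabilities in all three cases are
therefore summable in $j$, which proves the lemma.
\end{proof}

\section{Concluding remarks}

Two natural families of sets are not settled here. The first consists of the
level sets of Koksma's exponents $w_n^*$, which also obey the zero--infinity
law of \cite{BDK}. We do not know how to express $w_n^*$ through lattice
exponents. Are its nonempty Lebesgue null level sets of transcendental
numbers immeasurable?

The second lies on the borderline of Remark \ref{sharp}. For $1<\tau<\infty$,
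consider the irrationals $x$ for which $\tau$ is the supremum of those
$\sigma$ such that $|x-p/q|<q^{-2}(\log q)^{-\sigma}$ has infinitely many
solutions. This corresponds to the normalization $r_n=\log n$, for which the
series in the proof of Theorem \ref{lattice} may diverge. The example in
Remark \ref{sharp} rules out a general theorem at this scale, but it does not
decide this particular set. Is it measured?

\end{document}
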